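\documentclass{birkjour}

\title[Determinantal representations by splitting monomials]
{Determinantal representations of multivariable polynomials by splitting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\begin{abstract}
Grinshpan, Kaliuzhnyi-Verbovetskyi, and Woerdeman proved that any multivariable polynomial with constant term $1$ can be written as
$$\det(I-KZ),$$
with $K$ a constant matrix and $Z$ a diagonal matrix of variables. We derive their theorem from a rank-one determinant and a single column operation, applied repeatedly. The same argument gives a better bound on $\|K\|$ at the same matrix size. It also leads to an elementary proof that $K$ may be taken strictly contractive if the polynomial has no zeros in the closed unit polydisk.
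\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

This note concerns the identity
\begin{equation}\label{eq:repr}
p(z)=\det(I_{|n|}-KZ_n),
\end{equation}
in which $p$ is a polynomial in $z=(z_1,\ldots,z_d)$ and $K$ is a constant complex matrix. For $n\in\mathbb N_0^d$ we write $|n|=n_1+\cdots+n_d$, $z^n=z_1^{n_1}\cdots z_d^{n_d}$, and $Z_n=z_1I_{n_1}\oplus\cdots\oplus z_dI_{n_d}$. Evidently \eqref{eq:repr} forces $p(0)=1$. The main theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi, and Woerdeman \cite[Theorem 2.1]{GKW} says that there is no other obstruction. Our purpose is to give a simpler proof of it.

The original proof has three stages. One induction factors $1-p$ into an alternating product of constant and diagonal matrices. A second induction turns the product into a cyclic block determinant. A Schur complement then removes the diagonal positions that carry no variable.

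The theorem can also be reached through representations by affine pencils, which are obtained from weighted digraphs in \cite{Valiant} and from system realizations in \cite{HMV}. The shortest earlier route known to us uses a pencil with one variable in each column, such as that of Salvi \cite{Salvi}; compare the companion matrices of Plestenjak and Hochstenbach \cite{PH}. There one completes the monomials of $p$ to chains or to a tree of divisors, builds a bordered matrix on this structure, and evaluates its determinant. To arrive at \eqref{eq:repr}, one still has to multiply by the inverse of the constant term.

The proof in Section \ref{sec:unconstr} never leaves the form $\det(I-KD)$ with $D$ diagonal. If $D$ is allowed to contain monomials, a matrix $K$ of rank one represents $p$, and one column operation replaces a product on the diagonal of $D$ by its two factors. No factorization of $1-p$, tree of divisors, Schur complement, or matrix inverse is needed.

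The ingredients have precedents. Trading a product for an extra row and column is Higman's linearization trick \cite{Higman}; the version used here amounts to splitting a vertex of a weighted digraph. Rank-one representations of linear polynomials appear in \cite[Corollary 5.7]{GKW}. The plan of starting from a linear polynomial and substituting products for variables was used by Stefan and Welters \cite{SW} for symmetric pencils, with each substitution carried out through Schur complements. What we add is the observation that, for the form \eqref{eq:repr}, a substitution only requires passing to $1\oplus K$ and interchanging two columns.

This operation takes contractions to contractions. In Section \ref{sec:constr}, on which the main proof does not depend, we use that fact to sharpen the quantitative form of the theorem \cite[Theorem 3.6]{GKW}. We also reprove the polydisk case of \cite[Theorem 3.1]{GKVVW}, whose original proof rests on contractive realizations and the singularities of noncommutative rational functions.

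\section{Representations without norm constraints}\label{sec:unconstr}

\begin{thm}\label{thm:main}
Let $p(z)=1+\sum_{k\in S}p_kz^k$, where $S$ is a finite subset of $\mathbb N_0^d\setminus\{0\}$ and $p_k\in\mathbb C$. Then \eqref{eq:repr} holds with $n=\sum_{k\in S}k$ and some $K\in\mathbb C^{|n|\times|n|}$.
\end{thm}

We need one identity.

\begin{lem}\label{lem:split}
Let $K\in\mathbb C^{N\times N}$, and let $K'$ be the matrix $1\oplus K$ with its first two columns interchanged. Then, for any polynomials $u,v$ and any diagonal polynomial matrix $W$ of size $N-1$,
$$\det\big(I_{N+1}-K'\diag[u,v,W]\big)=\det\big(I_N-K\diag[uv,W]\big).$$
\end{lem}

\begin{proof}
Write $K=\left[\begin{smallmatrix}a&b\\ c&E\end{smallmatrix}\right]$ with $a\in\mathbb C$. In the determinant on the left, add $v$ times the first column to the second:
$$\det\begin{bmatrix}
1&-v&0\\
-au&1&-bW\\
-cu&0&I-EW
\end{bmatrix}
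=\det\begin{bmatrix}
1&0&0\\
-au&1-auv&-bW\\
-cu&-cuv&I-EW
\end{bmatrix}.$$
Now expand along the first row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=\diag_{k\in S}[z^k]$, and let $K$ be the square matrix each of whose rows is $[-p_k]_{k\in S}$. The rank-one formula $\det(I-xy^\top)=1-y^\top x$, with $x_k=1$ and $y_k=-p_kz^k$, gives
\begin{equation}\label{eq:monomial}
p=\det(I-KD).
\end{equation}
If an entry of $D$ is a product $uv$ of two nonconstant monomials, reorder the indices so that it comes first, and replace it by the two entries $u,v$. By Lemma \ref{lem:split}, \eqref{eq:monomial} persists with $K'$ in place of $K$. Each such step increases the number of diagonal entries and keeps their product equal to $z^n$. So after $|n|-|S|$ steps every entry is a single variable, and a last reordering makes $D=Z_n$.
\end{proof}

\begin{ex}
For $p=1-az_1z_2-bz_3$, one step suffices:
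\begin{align*}
p&=\det\left(I_2-\begin{bmatrix}a&b\\ a&b\end{bmatrix}\diag[z_1z_2,z_3]\right)\\
&=\det\left(I_3-\begin{bmatrix}0&1&0\\ a&0&b\\ a&0&b\end{bmatrix}\diag[z_1,z_2,z_3]\right).
\end{align*}
\end{ex}

\begin{rem}
Every entry of the resulting $K$ is $0$, $1$, or one of the $-p_k$, and the proof is valid over any commutative ring with unit. For $p=1$ one may use either the empty determinant or the zero matrix of any size.
\end{rem}

\section{Representations with norm constraints}\label{sec:constr}

Matrices are given the operator norm. In Lemma \ref{lem:split} we have
\begin{equation}\label{eq:norm}
\|K'\|=\max\{1,\|K\|\},
\end{equation}
so only the initial matrix has to be estimated. We balance it by square roots, as is done in \cite{GKW}, and we allow matrix coefficients.

\begin{thm}\label{thm:bound}
Let $q(z)=\sum_{k\in S}q_kz^k$, where $S\subseteq\mathbb N_0^d\setminus\{0\}$ is finite and the matrices $q_k\in\mathbb C^{N\times N}$ are nonzero. If $\rho>0$ and
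$$\sum_{k\in S}\|q_k\|\rho^{|k|}\le1,$$
then $p=\det(I_N-q)$ satisfies \eqref{eq:repr} with $n=N\sum_{k\in S}k$ and $\|K\|\le1/\rho$.
\end{thm}

\begin{proof}
Passing to $q(\rho z)$, we may assume that $\rho=1$. Put
$$R=\underset{k\in S}{\row}\Big[\|q_k\|^{-1/2}q_k\Big],\quad
D=\bigoplus_{k\in S}z^kI_N,\quad
C=\underset{k\in S}{\col}\Big[\|q_k\|^{1/2}I_N\Big].$$
Both $\|RR^*\|$ and $\|C^*C\|$ are at most $\sum_k\|q_k\|\le1$, so $CR$ is a contraction. Since $q=RDC$ and $\det(I-XY)=\det(I-YX)$, we have
$$p=\det(I-CRD).$$
Split the entries of $D$ as in the proof of Theorem \ref{thm:main}. By \eqref{eq:norm}, the constant matrix remains a contraction at every step.
\end{proof}

\begin{rem}\label{rem:compare}
Let $p=1+\sum_{k\in S}p_kz^k$ have total degree $t\ge1$, with all $p_k\ne0$, and define $\beta>0$ by $\beta^{t+1}=\sum_k|p_k|$. Theorem 3.6 of \cite{GKW} provides \eqref{eq:repr} with $n=\sum_{k\in S}k$ and with $\|K\|\le\beta$ if $\beta\le1$, while for $\beta>1$ it gives
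\begin{equation}\label{eq:old}
\|K\|\le\beta\sqrt{(\beta^2-1)(1+\beta+\cdots+\beta^{\kappa-1})^2+1}
\end{equation}
for some $1\le\kappa\le t$. This follows from Theorem \ref{thm:bound} with $N=1$ and $q=1-p$. If $\beta\le1$, take $\rho=1/\beta$. If $\beta>1$, take $\rho=\beta^{-t-1}$, so that $\|K\|\le\beta^{t+1}$. Then \eqref{eq:old} holds with $\kappa=t$, because
\begin{align*}
(\beta^2-1)(1+\cdots+\beta^{t-1})^2&=(\beta^t-1)(\beta+1)(1+\cdots+\beta^{t-1})\\
&\ge(\beta^t-1)(\beta^t+1).
\end{align*}
The last inequality is strict for $t\ge2$.
\end{rem}

Call a polynomial \emph{stable} if it does not vanish on the closed unit polydisk $\overline{\mathbb D}^d$. The next statement is the polydisk case of a theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman \cite[Theorem 3.1]{GKVVW}. (It is stated there for irreducible polynomials, which suffices by taking direct sums.) We reduce it to Theorem \ref{thm:bound} by the familiar device of writing an exponential as a power of an element close to $1$.

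\begin{thm}\label{thm:stable}
If $p$ is stable and $p(0)=1$, then \eqref{eq:repr} holds for some $n$ and some $K$ with $\|K\|<1$.
\end{thm}

\begin{proof}
It is enough to obtain $\|K\|\le1$ for every stable $p$. Indeed, $p(\rho z)$ is still stable for some $\rho>1$, and if $K$ represents $p(\rho z)$, then $K/\rho$ represents $p$.

Let $\|f\|_1$ be the sum of the moduli of the Taylor coefficients of $f$; this norm is submultiplicative. On a polydisk of radius greater than $1$ we have $p=e^h$, with $h$ analytic and $h(0)=0$. In particular, $\|h\|_1<\infty$. Fix $N\ge2$ so large that
$$\|e^{h/N}-1\|_1\le e^{\|h\|_1/N}-1\le\tfrac14.$$
Every Taylor polynomial $g$ of $e^{h/N}$ satisfies $g(0)=1$ and $\|1-g\|_1\le\frac14$, and $\|p-g^N\|_1\to0$ as the order of $g$ grows. Fix $g$ so that the polynomial
$$r=2^{N-1}(p-g^N)$$
satisfies $\|r\|_1\le\frac14$. Note that $r(0)=0$.

Let $J$ be the $N\times N$ matrix with ones on the superdiagonal and zeros elsewhere, and let $F$ be the matrix unit in position $(N,1)$. Expansion along the first column gives
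$$\det\big(gI_N-\tfrac12J+rF\big)=g^N+2^{1-N}r=p.$$
The matrix on the left equals $(I_N-\frac12J)(I_N-q)$, where
$$q=\big(I_N-\tfrac12J\big)^{-1}\big((1-g)I_N-rF\big).$$
As $\det(I_N-\frac12J)=1$, we get $p=\det(I_N-q)$. Moreover, $q(0)=0$, and since $\|(I_N-\frac12J)^{-1}\|\le2$, the coefficients of $q$ satisfy
$$\sum_k\|q_k\|\le2\big(\|1-g\|_1+\|r\|_1\big)\le1.$$
Theorem \ref{thm:bound} with $\rho=1$ finishes the proof.
\end{proof}

\begin{rem}
A separate result, \cite[Theorem 3.2]{GKW}, asserts that $K$ can be chosen contractive when $p=\det(I-q)$, $p(0)=1$, and $q$ is a matrix polynomial in the Schur--Agler class. Theorem \ref{thm:stable} gives this conclusion whenever $p$ is stable, and so whenever $\sup_{z\in\mathbb D^d}\|q(z)\|<1$, with no Schur--Agler hypothesis. If $p$ has zeros on the boundary of the polydisk, our arguments give it only under the hypotheses of Theorem \ref{thm:bound} with $\rho=1$. We do not reprove the remaining boundary cases, or the results of \cite{GKW} on Agler denominators.
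\end{rem}

\end{document}
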